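# Transverse-momentum resummation of the power-suppressed angular coefficients in $Z$ and $W$ boson hadroproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the small transverse-momentum ($q_T$) logarithms in the helicity cross sections that define the Drell–Yan angular coefficients $A_0$, $A_1$, $A_2$ and $A_3$. The towers $\alpha_S^nL^{2n-1}$ and $\alpha_S^nL^{2n-2}$, with $L=\ln(M^2/q_T^2)$ and $M$ the dilepton mass, are obtained in closed form for all $n$, for all partonic channels and with full colour dependence. The derivation uses the standard analysis of soft and collinear regions and assumes that soft rescattering does not contribute to these towers. A helicity selection rule shows that the double logarithms are those of the usual Sudakov form factor. This factor nevertheless acts differently on $A_0$ and $A_2$, so resummation breaks the Lam–Tung relation in a way that no recoil prescription reproduces. The slope of the longitudinal cross section is fixed by the cumulative unpolarised one, and its value at $q_T=0$ is of order $\sqrt{\alpha_S}$.

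## 1 Introduction

The angular distribution of the leptons from $Z/\gamma^*$ and $W$ decays measures the polarisation of the boson and enters precision determinations of electroweak parameters. It is described by eight coefficients $A_i$ [1], each the ratio of a helicity cross section to the unpolarised one. The Lam–Tung relation $A_0=A_2$ [2] holds at $\mathcal O(\alpha_S)$ and is violated by the LHC data [3].

The helicity cross sections are known analytically at $\mathcal O(\alpha_S^2)$ [4] and numerically at $\mathcal O(\alpha_S^3)$ [5]. At small $q_T$ they contain large logarithms. The standard resummation [6] applies only to the unpolarised cross section and to the numerator of $A_4$, because the other numerators are suppressed by powers of $q_T/M$. This problem was identified in Ref. [7]. The solution proposed in Ref. [8] takes the numerators of $A_0$ and $A_2$ equal to $q_T^2/M^2$ times the resummed spectrum, and so preserves the Lam–Tung relation.

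A recent study by Camarda, Ferrera, Rossi and Sala [9] resums the denominator and keeps the power-suppressed numerators at fixed order, up to terms generated by a recoil prescription [10]. It finds a common rescaling of the coefficients and almost no effect on $A_0-A_2$. The recoil uncertainty is 20–30% of the effect for $A_0$ and $A_2$, and up to 600% for $A_3$. The systematic treatment of the power-suppressed terms is left open there.

Related progress has come from transverse-momentum-dependent (TMD) factorisation. It has been extended to order $1/M$ [11, 12] and applied to $A_1$ and $A_3$ [13]. At order $1/M^2$, where $A_0$ and $A_2$ begin, the tree-level operator structure is known at large $N_c$ [14], and the kinematic subset of the corrections has been combined with TMD evolution [15]. Both approaches give a violation of the Lam–Tung relation. Neither determines the all-order logarithms generated by the quark–gluon operators.

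In this work we determine the two highest logarithmic towers of the four numerators. To our knowledge, this is the first derivation of these towers to all orders for $A_0$ and $A_2$. We use the fact that each boson helicity amplitude is needed only at its own leading power, an idea applied earlier to the longitudinal thrust distribution [16].

Section 2 sets out the formalism and our assumptions, and Sec. 3 contains the derivation. The resummed predictions are given in Sec. 4. In Sec. 5 we discuss their physical origin, compare them with earlier prescriptions and list the remaining uncertainties. We conclude in Sec. 6.

## 2 Transverse-momentum resummation formalism

We consider $h_1+h_2\to V+X$ with massless quarks, where $V$ decays to a lepton pair of mass $M$ and rapidity $y$. In the Collins–Soper (CS) frame,

$$
\frac{16\pi}{3}\frac{d\sigma}{dq_T^2\,dy\,dM^2\,d\Omega}
=\sigma\,(1+\cos^2\theta)+\frac{\sigma_0}{2}(1-3\cos^2\theta)+\sigma_1\sin2\theta\cos\phi
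+\frac{\sigma_2}{2}\sin^2\theta\cos2\phi+\sigma_3\sin\theta\cos\phi+\dots
\tag{1}
$$

and $A_i=\sigma_i/\sigma$. We keep the first non-vanishing power of $\lambda=q_T/M$ in each $\sigma_i$. The coupling $a(\mu)=\alpha_S(\mu^2)/2\pi$ obeys $da/d\ln\mu^2=-\beta a^2$, with $\beta=(11C_A-4T_Rn_f)/6$. We call the terms $a^nL^{2n-j}$ the $j$-th *tower*.

Let $B(\mu)$ be the Born cross section $d\sigma/dy\,dM^2$ with parton densities at the scale $\mu$. We set $b_0=2e^{-\gamma_E}$, $\mu_b=b_0/b$ and $\ell=\ln(M^2/\mu_b^2)$. The first two towers of the unpolarised cross section are given by [6]

$$
\sigma=\frac12\int_0^\infty db\,b\,J_0(bq_T)\,e^{G}B(\mu_b),\qquad
G=-\int_{\mu_b^2}^{M^2}\frac{d\mu^2}{\mu^2}\,a(\mu)\,C_F\left[2\ln\frac{M^2}{\mu^2}-3\right].
\tag{2}
$$

We write $P\circ B$ for the result of convolving each of the two parton densities in $B$ in turn with the kernel $P$ and adding the two terms. With $P$ the lowest-order splitting functions, $dB/d\ln\mu^2=a\,P\circ B$. We define

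$$
K=P\circ B-3C_FB,\qquad \Delta K=\Delta P\circ B,\qquad \Delta P_{qg}(z)=4T_R\,z,\quad \Delta P_{qq}=0 .
\tag{3}
$$

At first order one has [7, 8]

$$
q_T^2\sigma=a\,(2C_FLB+K),\qquad
M^2\sigma_0=M^2\sigma_2=a\,(2C_FLB+K+\Delta K),\qquad
Mq_T\,\sigma_{1,3}=a\,K_{1,3}.
\tag{4}
$$

The last equation defines $K_1$ and $K_3$ as the $q_T\to0$ limits of the known first-order results. They contain no logarithm (see Sec. 3.1).

The azimuthal dependence in Eq. (1) fixes the order of the Bessel function for each $\sigma_i$. Without loss of generality we can write

$$
\begin{aligned}
M^2\sigma_0&=C+\int_{b_0^2/M^2}^\infty\frac{db^2}{b^2}\,J_0(bq_T)\,e^{G}R_0,\\
M^2\sigma_2&=\int_0^\infty\frac{db^2}{b^2}\,J_2(bq_T)\,e^{G}R_2,\qquad
M\sigma_{1,3}=\int_0^\infty db\,J_1(bq_T)\,e^{G}R_{1,3}.
\end{aligned}
\tag{5}
$$

At each order the $R_i$ are polynomials in $\ell$. The constant $C$ collects the contact terms, which are localised at $b=0$. It does not depend on $q_T$, so it has no large logarithms when all scales are set to $M$.

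The transforms follow from

$$
\int_0^\infty\frac{db^2}{b^2}\,J_n(bq_T)\,e^{\eta\ell}
=e^{\eta L}\,e^{2\gamma_E\eta}\,\frac{\Gamma(n/2+\eta)}{\Gamma(n/2+1-\eta)} .
\tag{6}
$$

Up to second and higher derivatives of $F$, the three integrals in Eq. (5) map a function $F(\ell)$ to

$$
\int_0^Ld\ell\,F(\ell),\qquad F(L)+F'(L),\qquad F(L)/q_T .
\tag{7}
$$

The first transform adds a logarithm. We therefore need three towers of $R_0$ and two towers of the other $R_i$. At first order, Eq. (4) gives

$$
C=a(K+\Delta K),\quad R_0=2C_FaB,\quad R_2=a\,[2C_F(\ell-1)B+K+\Delta K],\quad R_{1,3}=aK_{1,3}.
\tag{8}
$$

Our derivation of the higher orders has two premises.

1. The logarithms arise from the usual hard, hard-collinear, collinear and soft regions. Radiation below $\mu_b$ is absorbed into the parton densities at that scale.
2. Rescattering (Glauber exchange, including its power-suppressed forms [17]) does not contribute to the towers we compute.

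The analogue of the second premise is also assumed in the derivation of TMD factorisation at order $1/M$ [12]. We do not prove it.

## 3 Logarithmic structure of the helicity cross sections

### 3.1 Soft emission

Consider a right-handed quark moving along $+z$ (beam 1) and an antiquark moving along $-z$ (beam 2), in the frame $y=0$. The other cases follow from parity and charge conjugation. For any vector we write $v=v_x+iv_y$, $\bar v=v_x-iv_y$ and $v^\pm=v^0\pm v^3$.

Let $S_1$ and $S_2$ be the soft Wilson lines of the two partons, and let $\Pi=\Pi_x+i\Pi_y$ be the covariant transverse momentum. In a soft background field the Weyl equation gives the spinors $(S_1,\,\Pi S_1/M)$ and $(\Pi S_2/M,\,S_2)$, with relative corrections of order $\lambda$ in each entry. We define

$$
O_0=S_2S_1,\quad O_1=S_2(\Pi S_1),\quad O_2=(\Pi S_2)S_1,\quad O_{12}=(\Pi S_2)(\Pi S_1).
\tag{9}
$$

The Leibniz rule gives $O_1+O_2=q\,O_0$, where $q$ is the complex transverse momentum of the boson. The electroweak current has components $\bar{\mathcal J}=2O_0$, $\mathcal J^-=2O_1/M$, $\mathcal J^+=2O_2/M$ and $\mathcal J=2O_{12}/M^2$.

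The transverse boost to the CS frame leaves $\mathcal J^3$ unchanged and subtracts $q\mathcal J^0/2M$ from $\mathcal J$. In that frame the three components are $2O_0$, $-T_1/M$ and $-T_2/2M^2$, with

$$
T_1=O_1-O_2,\qquad T_2=q^2O_0-4O_{12}.
\tag{10}
$$

They produce the boson with spin projection $m=1$, $0$ and $-1$, respectively. For real $q$, contraction with the lepton tensor gives

$$
\sigma\propto|O_0|^2,\qquad M^2\sigma_0\propto|T_1|^2,\qquad M^2\sigma_2\propto{\rm Re}\,T_2O_0^*,
\tag{11}
$$

with a common factor. Both $\sigma_1$ and $\sigma_3$ are proportional to ${\rm Re}\,T_1O_0^*$.

Take one gluon with colour matrix $t$, rapidity $y_k$ and helicity label $h=\pm$, and let $k$ be the recoil it gives to the boson. We normalise the emission probability as $(a/\pi)\,dy_k\,d^2k\,|O_0|^2$. The rapidity range has length $\ln(M^2/|k|^2)$. Then $O_{12}=0$ and

$$
h=+:\ \ O_0=\frac tk,\ \ O_1=kO_0,\ \ O_2=0;\qquad\quad
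h=-:\ \ O_0=\frac t{\bar k},\ \ O_1=0,\ \ O_2=kO_0 .
\tag{12}
$$

Thus $T_1=hkO_0$ and $T_2=k^2O_0$. This reproduces the logarithms in Eq. (4), and shows that they cancel in $\sigma_{1,3}$ in the sum over $h$.

For more gluons we use the gauge $A^-=0$. There $S_1=1$, and $\Pi S_1$ is a single field that creates a gluon with $h=+$. Take two gluons $(k,t,+)$ and $(k',t',-)$, and set $z=k^-/(k^-+k'^-)$. The second gluon is either emitted by $S_2$ or produced at the light-cone three-gluon vertex, so that

$$
O_1=\frac{t't}{\bar k'}+[t',t]\,\frac{z^2}{(1-z)\bar k-z\bar k'},\qquad
O_{12}=t't\,\frac{k'}{\bar k'} .
\tag{13}
$$

In both limits $z\to0$ and $z\to1$ we find $O_1=kO_0$, where $O_0$ is the product of the eikonal factors with the colour matrices ordered in rapidity.

This property extends to any number of gluons with comparable transverse momenta and widely separated rapidities. The gluon with the smallest $k^-$ is either created by the field or emitted eikonally by the total charge of all the other coloured lines. Removing it and iterating, and doing the same for $O_2$, gives

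$$
T_1=\Big(\sum_i h_ik_i\Big)\,O_0 .
\tag{14}
$$

### 3.2 A helicity selection rule

Power-suppressed amplitudes can have double logarithms that differ from the Sudakov ones, notably through soft quarks [18]. To exclude them we classify all operators that can contribute. We use two-step matching and boost-invariance power counting [19], together with angular-momentum conservation. Helicity selection rules for hard vertices were introduced in Ref. [20].

Integrating out virtualities of order $M^2$ gives a hard vertex made of collinear fields and transverse derivatives on two sides, one for each beam. Let $\nu+2$ be their total number. Integrating out virtualities of order $\lambda M^2$ then turns each side into one collinear field, which we call the *reference*, and further fields and derivatives, which we call *insertions*. Wilson lines are not counted.

Let $\tau$ be the total twist (dimension minus boost weight) of the insertions. Boost invariance and dimensional analysis give a factor $M^{-\nu}$ from the first step, $(\lambda M^2)^{(\nu-\tau)/2}$ from the second and $(\lambda M)^\tau$ from the insertions. The operator is therefore of order $\lambda^p$, with

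$$
2p=\nu+\tau .
\tag{15}
$$

If there is no soft insertion, the second step is trivial and $\tau=\nu$.

We treat all fields as incoming. The conserved chirality $\chi$ is twice the helicity for a collinear quark or antiquark, and zero for a gluon. Let $c$ and $-c$ be the chiralities entering the hard vertex from sides 1 and 2. The quarks supply $J_z=c$, so the gluons and derivatives must supply $m-c$, one unit each.

If $c\ne0$, at least two of the $\nu+2$ objects are quarks. If $c=0$, the number of quarks is even, so $\nu\equiv m$ modulo 2. In both cases

$$
\nu\ge|m-c| .
\tag{16}
$$

For $m=c=0$ we have $\nu\ge2$, because the Landau–Yang theorem forbids the two-gluon vertex.

Next we assign to each object the charge $s=\pm J_z+\chi/2$, with the upper sign on side 1. The second step conserves $s$ on each side, and at the hard vertex $s_1-s_2=m+c$. The objects have the following quantum numbers.

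| Object | Twist | $s$ |
|---|---|---|
| collinear quark or gluon | 1 | sign of the helicity |
| transverse derivative or transverse soft gluon | 1 | $\pm1$ |
| soft quark, leading component | 1 | $0$ |
| soft quark, other component | 2 | $\pm1$ |

All other soft building blocks have twist larger than $|s|$. Let $d\in\{0,\pm2\}$ be the value of $s_1-s_2$ for the two references, and let $n_q$ be the number of soft-quark fields. The insertions must account for the difference between $m+c$ and $d$, so

$$
\tau\ge|m+c-d|+n_q .
\tag{17}
$$

Adding Eqs. (16) and (17) gives $2p\ge|2m-d|+n_q$. For $m=0$ we can say more: if $c\neq0$ then $|c|+|c-d|\ge2$, and if $c=0$ then $\nu\ge2$. The power $p_m$ of an operator with spin projection $m$ thus satisfies

$$
p_{\pm1}\ge\Big|1\mp\frac d2\Big|+\frac{n_q}{2},\qquad p_0\ge1+\frac{n_q}{2}.
\tag{18}
$$

A soft gluon or quark attached directly to the hard vertex adds 2 or 3, respectively, to $2p$, which preserves these bounds.

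It follows that $\sigma_0$, $\sigma_1$ and $\sigma_3$ contain no soft-quark field at their leading power. Equality $p_0=1$ requires $\nu=\tau=1$, so the longitudinal operators have exactly one insertion.

The cross section $\sigma_2$ is the interference of $m=1$ with $m=-1$. If $d$ is the same in the two amplitudes, then $p_1+p_{-1}\ge2$, with equality only when neither contains a soft quark. Equality also saturates Eq. (17). Hence *all soft insertions in an operator carry $J_z$ of the same sign*.

### 3.3 Factorisation of the Sudakov form factor

If real partons have transverse momenta much larger than $q_T$, their contribution can be expanded in $q_T$ and is a contact term. At $b\ne0$, all partons harder than $\mu_b$ are therefore virtual. Each of them gives at most two logarithms, one from transverse momentum and one from rapidity. A parton at the scale $\mu_b$ gives at most the rapidity logarithm, and only if it is soft.

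**Applicability of the rule to $\sigma_2$.** Apart from double-logarithmic loops, the first two towers contain either one collinear real parton, or one soft real parton and at most one further integration. Each side therefore has at most one collinear splitting.

If a side carries net fermion number, we take its quark as the reference. If it is initiated by a gluon and has no real splitting, we take a field that inherits the sign of the gluon helicity. With these choices $d$ is the same in both amplitudes.

The annihilation of two gluons needs a separate check, since it involves a quark loop in each amplitude. Without soft quarks each of these loops loses a logarithm, which gives the third tower at best. If the real partons are soft, $d$ is common and soft quarks are excluded. If the real parton is collinear, both loops would need $n_q\ge2$. One reference is still common, and Eq. (18) gives $p_1+p_{-1}\ge3$. This channel does not contribute.

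**Double logarithms.** As in the method of infrared evolution equations [21], we lower a cutoff on the virtual transverse momenta from $M$ to $\mu_b$. Let $l$ be a parton at the cutoff, and treat all softer partons as external. The rapidity integral of $l$ is logarithmic only where $l^\pm$ are not comparable with the components of any external momentum $k$. In this range there are three kinds of external parton:

- If $k^+\gg l^+$, the parton belongs to side 1, and $l$ acts on it as a soft field.
- If $k^-\gg l^-$, the same holds with side 2.
- If $k^\pm\ll l^\pm$, the loop is local on the scale of $k$. By gauge invariance the parton can enter the loop only through its field strength, at the cost of a power of $k^\pm/l^\pm$.

The coefficient of the rapidity logarithm is thus a vacuum expectation value of soft fields in the operator. These fields include no quarks. Their insertions all carry $J_z$ of one sign, so any expectation value that contains an insertion vanishes by rotational invariance about the beam axis.

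Only the Wilson lines remain. They multiply the amplitude by $-a(l_T)\,C_R\ln(M^2/l_T^2)\,d\ln l_T^2$, where $C_R$ is the Casimir of the total colour on either side.

**Colour.** The leading-power and longitudinal operators have at most one insertion. One side is then a single quark, and $C_R=C_F$. The amplitude $T_2$ has two insertions, and other representations can occur if one gluon lies on each side. At our accuracy there are two cases.

If both gluons are real, the harder loops give a function of the Casimir of the quark–gluon pair on side 1. This pair is a triplet in $O_0$, so the interference selects $C_F$.

Otherwise there is one real gluon $k$, and the two inserted gluons must merge into it. By the argument above, the merging loop has no rapidity logarithm. To reach the second tower it must give a transverse one. The two gluons then have opposite transverse momenta much larger than $|k|$, and hence also one opposite light-cone component. Their rapidities are comparable, and no harder loop places them on different sides.

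Every double-logarithmic loop therefore gives the same number as in the unpolarised cross section, whichever operator it acts on. These loops commute with the rest of the evolution and exponentiate into the double-logarithmic part of $G$.

Each remaining integration gives at most one logarithm. When the $R_i$ are written with the coupling and the parton densities at $\mu_b$, the towers we need thus contain only terms $a^n\ell^k$ with $k\le n$. Beyond Eq. (8), the unknowns are the terms $a^2\ell^2$ of all four $R_i$ and the terms $a^3\ell^3$ and $a^2\ell$ of $R_0$.

### 3.4 The remaining coefficients

**Terms $a^n\ell^n$ of $R_0$, $R_1$ and $R_3$.** In these terms every parton at the scale $\mu_b$ has its own rapidity logarithm, so Eq. (14) applies. Harder loops only change the coefficient of the single insertion, which depends on the light-cone momentum it carries. Hence

$$
T_1=\sum_ih_i\,f_{h_i}(y_i)\,k_i\;O_0,\qquad f_+(y)=f_-(-y).
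\tag{19}
$$

The second relation follows from the symmetry under exchange of the beams. In the logarithms contained in $f_\pm$ we may replace $|k_i|$ by $\mu_b$.

The terms linear in $T_1$ and the off-diagonal terms of $|T_1|^2$ contain $\int dy\,(f_+-f_-)=0$. In a diagonal term, $|k_i|^2$ cancels the eikonal denominator, and the Fourier transform gives $\delta^{(2)}(\mathbf b)$. The terms $a^n\ell^n$ therefore vanish in $R_0$, $R_1$ and $R_3$ for every $n$.

**One-loop logarithm.** For the last two unknowns we need the one-loop $Vq\bar qg$ amplitude [22]. In the labelling of that reference, the partons are $1_q^+,2_g^+,3_{\bar q}^-$, the leptons are $4,5$, and the tree amplitude is proportional to $\langle34\rangle^2$. The leading-colour terms with a different dependence on the lepton direction are

$$
\frac a2N_c\,A^{\rm tree}\Big[-\rho\,L_0(r)-\tfrac12\rho^2L_1(r)\Big],\qquad
\rho=-\frac{\langle31\rangle[15]\langle54\rangle}{\langle34\rangle\,s_{45}},\qquad r=\frac{s_{23}}{s_{45}},
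\tag{20}
$$

with $L_0=\ln r/(1-r)$ and $L_1=(L_0+1)/(1-r)$. For a soft gluon, both functions reduce to $\ln|r|$ at logarithmic accuracy.

In the CS frame the two beam axes are tilted by opposite angles. Thus $A^{\rm tree}\propto(1+\xi)^2$ and $\rho=(1-\xi)/(1+\xi)$, where $\xi$ is $q/2M$ times the ratio of the components of the lepton spinor. The powers $\xi^0,\xi^1,\xi^2$ correspond to $O_0,T_1,T_2$. We have

$$
(1+\xi)^2\big(-\rho-\tfrac12\rho^2\big)=-\tfrac32(1+\xi)^2+2\,(2\xi+\xi^2).
\tag{21}
$$

The first term is common to all three amplitudes. In the corresponding subleading-colour terms, $\ln r$ multiplies $\ln(1-u)+u$ and $\ln(1-u)+u+u^2/2$ with $u=\mathcal O(\lambda)$, which makes them power suppressed. Relative to $O_0$, both $T_1$ and $T_2$ are therefore multiplied by

$$
1+a\,C_A\ln|r|,\qquad |r|=k^\pm/M\ \text{ for } h=\pm,\qquad \int dy_k\ln|r|=-\tfrac12L^2 .
\tag{22}
$$

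This can be checked independently for $T_1$. The soft limit of the one-loop coefficient of the quark–gluon operator, Eq. (2.28) of Ref. [13], taken at $\mu=|k|$, multiplies $O_1$ in $T_1=2O_1-qO_0$ by $1+\frac a2C_A\ln|r|$. This gives Eq. (22) again.

**Term $a^2\ell^2$ of $R_2$.** We compute the terms $a^2L^2B$ of $M^2\sigma_2-q_T^2\sigma$. The virtual correction (22) contributes $-C_FC_A\,a^2L^2B$.

The real contribution is $-4\,{\rm Re}\,O_{12}O_0^*$ for two gluons at separate rapidities. By Eq. (13), $O_{12}$ always has the colour structure $t't$, whereas $O_0$ is ordered in rapidity. The two orderings give $C_F^2$ and $C_F(C_F-C_A/2)$, each over an area $L^2/2$. Partial fractions give $\int d^2k/[\bar k(\bar q-\bar k)]=\pi q/\bar q$. The real contribution is thus $(-4C_F^2+C_FC_A)\,a^2L^2B$.

The non-Abelian terms cancel, leaving $-4C_F^2a^2L^2B$. This is exactly what the term $F'$ in Eq. (7) generates from $e^G$ and the first-order $R_2$. Hence $R_2$ has no term $a^2\ell^2$.

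**Term $a^2\ell$ of $R_0$.** We need the terms $a^2L^2$ of $\sigma_0$, which require a soft gluon or a soft pair. We separate independent and correlated emission.

For independent emission $T_1$ is additive, and the cross term cancels in the sum over the helicity of the soft gluon. In $b$ space the result is the product of the first-order terms of $\sigma_0$ and $\sigma$. This product is already contained in $2C_Fa\,e^GB(\mu_b)$.

Correlated emission has one free rapidity. In units of $C_Fa^2L^2B$, with $a=a(M)$, a second logarithm has three sources.

1. Partons at the scale $q_T$ set the argument of the coupling in $2C_Fa(q_T)LB$. This gives $2\beta$.
2. The square of the factor (22) gives $-2C_A$.
3. A pair can be nearly back to back, with $q_T\ll|k|\ll M$.

To compute the third source we set $q=0$, so that $T_1=2O_1$. Equal helicities do not contribute, since for them $T_1=\pm qO_0$. For opposite helicities, Eq. (13) gives

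$$
O_1=-\frac{(1-z^2)\,t't+z^2\,tt'}{\bar k},\qquad
|T_1|^2=\frac{4C_F}{|k|^2}\Big[C_F-C_A\,z^2(1-z^2)\Big].
\tag{23}
$$

The measure for the rapidity difference is $dz/[z(1-z)]$, so the $C_A$ term in the bracket integrates to $-5C_A/6$. A quark pair arises only from the splitting of the gluon created by $\Pi S_1$, and adds $n_fT_R\int_0^1dz\,[z^2+(1-z)^2]=2n_fT_R/3$. The integrals over $|k|$ and the common rapidity give $L^2/2$. Including the factor 4 in Eq. (23), the sum of the three sources is

$$
2\beta-2C_A+\Big(-\frac53C_A+\frac43T_Rn_f\Big)=0 .
\tag{24}
$$

The term $a^2\ell$ of $R_0$ is therefore absent if the overall coupling is evaluated at the hard scale $M$.

## 4 Resummed predictions

Collecting the results of Sec. 3, we obtain

$$
M^2\sigma_0=a(M)\left\{\big[K+\Delta K\big](M)+2C_F\int_{b_0^2/M^2}^\infty\frac{db^2}{b^2}\,J_0(bq_T)\,e^{G}B(\mu_b)\right\},
\tag{25}
$$

$$
M^2\sigma_2=\int_0^\infty\frac{db^2}{b^2}\,J_2(bq_T)\,e^{G}\,a(\mu_b)\,\big[2C_F(\ell-1)B+K+\Delta K\big](\mu_b),
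\tag{26}
$$

$$
M\sigma_{1,3}=\int_0^\infty db\,J_1(bq_T)\,e^{G}\,a(\mu_b)\,K_{1,3}(\mu_b).
\tag{27}
$$

These equations are our main result. They contain the first two towers at every order and in every partonic channel. The boson species enters only through $B$ and $K_{1,3}$.

To obtain closed forms we set all scales to $M$ and define $x=C_FaL^2$. At $\ell=L$ one has $e^GB(\mu_b)=e^{-x}\big[B-aL(K+\frac23\beta xB)\big]$ to our accuracy. Equation (7) then gives

$$
\begin{aligned}
q_T^2\,\sigma&=a\,e^{-x}\Big\{2C_FLB+(1-2x)K+\beta\big(2x-\tfrac43x^2\big)B\Big\},\\
M^2\sigma_0&=a\Big\{2C_FL\,g(x)B+e^{-x}K+\Delta K-\tfrac23\beta\big[1-(1+x)e^{-x}\big]B\Big\},\\
M^2\sigma_2&=q_T^2\,\sigma+a\,e^{-x}\big\{\Delta K-4C_F\,xB\big\},\\
Mq_T\,\sigma_{1,3}&=a\,e^{-x}K_{1,3},
\end{aligned}
\tag{28}
$$

where

$$
g(x)=\int_0^1du\,e^{-xu^2}=\frac{\sqrt\pi\,{\rm erf}\sqrt x}{2\sqrt x}.
\tag{29}
$$

### 4.1 The coefficient $A_0$

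Differentiating Eq. (25) turns $J_0$ into $J_1$, and the resulting integral is the cumulant of Eq. (2). At our accuracy,

$$
\frac{\partial\sigma_0}{\partial\ln q_T^2}=-\frac{C_F\,\alpha_S(M^2)}{\pi M^2}\int_0^{q_T^2}dq_T'^2\,\sigma(q_T') .
\tag{30}
$$

This relates two measurable quantities without reference to the parton densities.

At fixed order $\sigma_0$ diverges as $q_T\to0$, while Eq. (25) has a finite limit. The integral is dominated by $\ell\sim a^{-1/2}$, where the $j$-th tower of $e^GR_0$ contributes at order $a^{(j-1)/2}$. The three towers we have computed give

$$
M^2\sigma_0\big|_{q_T=0}=\sqrt{\frac{C_F\,\alpha_S}{2}}\;B+\frac{\alpha_S}{2\pi}\Big(\Delta K-\frac23\beta B\Big)+\mathcal O(\alpha_S^{3/2}).
\tag{31}
$$

An expansion in $\sqrt{\alpha_S}$ is characteristic of Sudakov-safe observables [23]. Since the resummed $\sigma$ is finite at $q_T=0$ [6], $A_0$ has a positive intercept. By contrast, $A_2$ vanishes there by rotational symmetry.

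### 4.2 The coefficient $A_2$ and the Lam–Tung relation

The first tower of Eq. (28) gives

$$
A_2=\frac{q_T^2}{M^2},\qquad A_0=\frac{q_T^2}{M^2}\,e^{x}g(x).
\tag{32}
$$

The function $e^xg(x)=\int_0^1du\,e^{x(1-u^2)}$ increases from 1 without bound. The violation of the Lam–Tung relation is thus positive, and is of relative order one when $x\sim1$. The proposal of Ref. [8] is correct for the first tower of $\sigma_2$, but not for $\sigma_0$.

Expanding both towers, we find

$$
\begin{aligned}
M^2(\sigma_0-\sigma_2)={}&a^2C_FL^2\Big[\tfrac43C_FLB+2K+\Delta K+(4C_F-2\beta)B\Big]\\
&-a^3C_F^2L^4\Big[\tfrac45C_FLB+2K+\tfrac12\Delta K+(4C_F-3\beta)B\Big]+\dots
\end{aligned}
\tag{33}
$$

The second line is a prediction for the small-$q_T$ limit of the $\mathcal O(\alpha_S^3)$ calculation of Ref. [5].

### 4.3 The coefficients $A_1$ and $A_3$

The first tower of $\sigma_1$ and $\sigma_3$ vanishes to all orders. The second is the first-order result times $e^{-x}$, and this factor cancels in the ratio to $\sigma$. Equation (27) has the structure of the $q_T/M$ correction of Ref. [13]. For these two coefficients, our addition is the determination of its logarithmic accuracy.

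## 5 Origin of the effects and theoretical uncertainties

### 5.1 Compensating emissions

By Eq. (14), the helicity sum reduces the weight of an event in $\sigma_0$ to $\sum_i|k_i|^2$, whereas $q_T^2=|\sum_ik_i|^2$. Emissions that compensate each other in $q_T$ therefore still produce longitudinal bosons. Their azimuth is uncorrelated with $\mathbf q_T$, so they do not contribute to $\sigma_2$.

This gives a momentum-space check of our treatment of the contact terms. The $C_F^2$ term of Eq. (23) contributes $\int_0^LdL'\,(2C_FaL')^2B=\frac43C_F^2a^2L^3B$. The Sudakov suppression of a single emission contributes $-2C_F^2a^2L^3B$. Their sum agrees with $g(x)=1-x/3+\dots$

Likewise, a soft gluon recoiling against the collinear quark adds $+ax\,\Delta K$ to $M^2\sigma_0$ and cancels the Sudakov term $-ax\,\Delta K$. Equation (28) shows that this cancellation persists to all orders. The gluon-induced term $\Delta K$ is Sudakov suppressed in $\sigma_2$ but not in $\sigma_0$.

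### 5.2 Comparison with recoil prescriptions

The prescriptions of Refs. [9, 10] rotate the Born distribution by an angle $\vartheta$. This adds $\sin^2\vartheta$ times the resummed correction of $\sigma$ to both $\sigma_0$ and $\sigma_2$, and terms linear in $\vartheta$ to $\sigma_1$ and $\sigma_3$. The CS prescription has $\vartheta=0$, and the Gottfried–Jackson (GJ) prescription has $|\vartheta|\simeq q_T/M$. Table 1 compares them with Eq. (28).

| | $M^2\sigma_0$, first tower | $M^2\sigma_2$, first tower | $Mq_T\sigma_1$, first tower | $M^2\sigma_2$, $\Delta K$ term |
|---|---|---|---|---|
| This work | $1/(2n+1)$ | $1$ | $0$ | $1$ |
| CS | $0$ | $0$ | $0$ | $0$ |
| GJ | $1$ | $1$ | $\pm1$ | $0$ |

*Table 1. Coefficients at order $a^{n+1}$ with $n\ge2$, i.e. beyond the fixed order used in Ref. [9]. The first three columns are in units of $2C_FaLB\,(-x)^n/n!$, and the last is in units of $a\,\Delta K\,(-x)^n/n!$.*

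No choice of $\vartheta$ reproduces the first tower. In particular, the rotations responsible for the large recoil uncertainty of $A_3$ in Ref. [9] generate a first tower that is absent in QCD.

The kinematic TMD corrections [15] generalise the parton-model formula of Ref. [1], in which $T_1$ is the difference of the transverse momenta of the annihilating partons. If each parton carries a factor $e^{G/2}$, that formula gives

$$
R_0=-B\,\frac{d^2G}{d\ell^2}\simeq2C_F\,a(\mu_b)\,(1+\beta a\ell)\,B .
\tag{34}
$$

Our result is $2C_Fa(\mu_b)(1-\beta a\ell)B$. The parton-model formula thus has the correct first tower. In the second tower it has the opposite sign for the $\beta$ term and lacks $\Delta K$.

### 5.3 Matching and remaining uncertainties

The resummed numerators can be matched to fixed order in the same way as the denominator:

$$
\sigma_i=\sigma_i^{\rm f.o.}+w(q_T)\Big(\sigma_i^{\rm res.}-\big[\sigma_i^{\rm res.}\big]_{\rm f.o.}\Big).
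\tag{35}
$$

Here $\sigma_i^{\rm res.}$ is given by Eqs. (25)–(27), the square bracket is its expansion to the order of the fixed-order result, and $w$ is a transition function. The usual prescriptions at small and large $b$ apply. No recoil prescription enters.

Our accuracy is defined by towers in the expanded cross section, which is weaker than next-to-leading logarithmic accuracy in the exponent. The third tower is not determined. Corrections of relative order $q_T^2/M^2$ are included only at fixed order.

For $Z$ production with $20<q_T<50$ GeV, $L$ lies between about 1 and 3, so both kinds of omitted term may matter. We have not evaluated Eq. (35) numerically and make no claim about the resulting agreement with data.

## 6 Conclusions

We have derived the two highest towers of small-$q_T$ logarithms in the numerators of $A_0$, $A_1$, $A_2$ and $A_3$ to all orders, under the premises stated in Sec. 2. A helicity selection rule excludes soft-quark effects, so the standard Sudakov form factor appears in impact-parameter space. The remaining coefficients follow from soft amplitudes at one and two emissions and from the symmetry between the beams.

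Resummation does not act as a common rescaling of the angular coefficients. It suppresses the numerators of $A_1$, $A_2$ and $A_3$ exponentially, while the numerator of $A_0$ tends to a constant of order $\sqrt{\alpha_S}$. The Lam–Tung relation is therefore broken by the leading logarithms at every order beyond the first.

Equations (25)–(27) need only the standard form factor and first-order kernels, and they replace the recoil prescription at this accuracy. The next steps are their numerical implementation and the calculation of the third tower.
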